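\documentclass[10pt,oneside,leqno]{amsart}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\CC}{\mathbb{C}}

\begin{document}

\title{A Short Proof of the Orthogonality of Some $2D$ $q$-Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a single short proof of the orthogonality relations, norms included,
for the two $q$-$2D$ Hermite families and the $q$-disk polynomials of Ismail
and Zhang. A three term recurrence reduces each relation to the case in which
both polynomials are powers of $z$. The proof uses no orthogonal polynomials
in one variable, no $q$-difference operators and no terminating summation
theorem.
\end{abstract}

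\subjclass[2020]{Primary 33D50, Secondary 33D45, 42C05.}
\keywords{$q$-$2D$ Hermite polynomials, $q$-disk polynomials, three term
recurrence relations, moments, little $q$-Jacobi polynomials.}

\maketitle

\section{Introduction}

It\^o's polynomials \cite{Ito},
\begin{equation}
H_{m,n}(z,\bar z)=\sum_{k=0}^{m\wedge n}(-1)^k k!\binom mk\binom nk
z^{m-k}\bar z^{\,n-k},
\end{equation}
are orthogonal for the Gaussian weight on the plane. Ismail and Zhang
\cite{IZ} found two $q$-analogues of them, $\{H_{m,n}(z,\bar z|q)\}$ and
$\{h_{m,n}(z,\bar z|q)\}$, and a $q$-analogue $\{p_{m,n}(z,\bar z;b|q)\}$ of
the disk polynomials. The central results of their paper are the three
orthogonality relations \cite[Theorems 3, 9 and 13]{IZ}. These relations are
the subject of this note.

The proofs in \cite{IZ} pass to polar coordinates and quote the orthogonality
of the Wall, $q$-Laguerre and little $q$-Jacobi polynomials. The general
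construction in \cite[\S2]{IZ2} also starts from orthogonality in one variable.
So the work lies in the quoted results, for which see \cite{AA} and
\cite{Moak}. Their usual proofs evaluate terminating basic hypergeometric
series, and Kadell \cite{Kad} explains how they are tied to the
$q$-Chu--Vandermonde and $q$-Saalsch\"utz sums. Recently Ali, K\"ahler and
Ruzhansky \cite[Theorems A and B]{AKR} gave a direct proof for the first family
alone. They compute the adjoint of a $q$-derivative and expand its powers by
the terminating $q$-binomial theorem. They then derive ladder relations and an
eigenvalue equation, and find the norms by induction.

Our proof treats the three families together. Apart from the moments of the
measures, it needs one identity, a three term recurrence, which for the first
family is just the $q$-Pascal rule. We \emph{define} an inner product by the
relation to be proved. The recurrence shows that multiplication by $\bar z$ is
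adjoint to multiplication by $z$, so this inner product is determined by its
values on the powers of $z$. But the powers of $z$ are themselves members of
the family, up to constants. The moments can therefore be read off, and no sum
has to be evaluated to find them.

Building an inner product from a recurrence is the idea behind Favard's
theorem, whose version in $z$ and $\bar z$ is due to Xu \cite[\S5]{Xu}. That
the moments can be read from the edge of a table with two indices is familiar
from Rutishauser's quotient-difference algorithm \cite{Rut}. The recurrences
for the individual families are already in \cite{IZ}. Our contribution is to
combine these ideas into a proof, and we assume none of the results just
mentioned.

Section 2 fixes the notation. Section 3 contains the whole argument, for a
family which includes all three. In Sections 4 and 5 we compute the moments of
the measures of \cite{IZ} and obtain the three relations. Section 6, which is
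not needed for them, deduces the orthogonality of the little $q$-Jacobi
polynomials.

\section{Preliminaries}

Throughout, $0<q<1$ and $m,n,s,t$ are nonnegative integers. We write
$m\wedge n=\min\{m,n\}$ and, as in \cite{GR},
\[
(a;q)_n=\prod_{j=0}^{n-1}(1-aq^j)\quad(0\le n\le\infty),\qquad
\gauss nk=\frac{(q;q)_n}{(q;q)_k(q;q)_{n-k}}.
\]
The only formula we quote is the $q$-binomial theorem \cite[(II.3)]{GR},
\begin{equation}\label{qbt}
\sum_{k=0}^\infty\frac{(a;q)_k}{(q;q)_k}\,u^k
=\frac{(au;q)_\infty}{(u;q)_\infty},\qquad |u|<1.
\end{equation}
It is used once, for the moments of a measure. We let $\sigma_r$ be the uniform
probability measure on the circle $|z|=r$, so that
\begin{equation}\label{circle}
\int z^m\bar z^{\,s}\,d\sigma_r=r^{2m}\delta_{m,s}.
\end{equation}

\section{A Common $q$-Analogue}

Let $\alpha$ and $\beta$ be real, put
\begin{equation}
\lambda_j=\alpha+\beta q^j,\qquad
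\Lambda_n=\lambda_0\lambda_1\cdots\lambda_{n-1},\qquad \Lambda_0=1,
\end{equation}
and assume that $\lambda_j>0$ for all $j\ge0$. Define
\begin{align}
P_{m,n}&=\sum_{k=0}^{m\wedge n}\gauss mk\gauss nk(-1)^kq^{\binom k2}(q;q)_k\,
\Lambda_{m+n-k}\,z^{m-k}\bar z^{\,n-k},\label{defP}\\
K_{m,n}&=q^{mn}(q;q)_m(q;q)_n\Lambda_m\Lambda_n.\label{defK}
\end{align}
Note that $\overline{P_{m,n}}=P_{n,m}$, $K_{m,n}=K_{n,m}$ and
$P_{m,0}=\Lambda_mz^m$.

\begin{thm}\label{thmrec}
The polynomials $\{P_{m,n}\}$ satisfy
\begin{align}
\lambda_{m+n}\,zP_{m,n}&=P_{m+1,n}+\frac{K_{m,n}}{K_{m,n-1}}\,P_{m,n-1},
\label{rec1}\\
\lambda_{m+n}\,\bar zP_{m,n}&=P_{m,n+1}+\frac{K_{m,n}}{K_{m-1,n}}\,P_{m-1,n},
\label{rec2}
\end{align}
where a term with a negative index is omitted.
\end{thm}

\begin{proof}
We have $K_{m,n}/K_{m,n-1}=q^m(1-q^n)\lambda_{n-1}$. Only the monomials
$z^{m+1-k}\bar z^{\,n-k}$ with $0\le k\le(m+1)\wedge n$ occur in \eqref{rec1}.
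Fix $k$ and put $u=q^{m+1}$, $v=q^{m+1-k}$. By \eqref{defP}, the coefficients
of this monomial in $zP_{m,n}$, $P_{m+1,n}$ and $q^m(1-q^n)P_{m,n-1}$ are
\[
\frac{(-1)^kq^{\binom k2}(q;q)_m(q;q)_n\Lambda_{m+n-k}}
{(q;q)_k(q;q)_{m+1-k}(q;q)_{n-k}}
\]
times $1-v$, $(1-u)\lambda_{m+n-k}$ and $u-v$, respectively. Thus \eqref{rec1}
reduces to
\[
(1-v)\lambda_{m+n}=(1-u)\lambda_{m+n-k}+(u-v)\lambda_{n-1}.
\]
On both sides the coefficient of $\alpha$ is $1-v$, and that of $\beta$ is
$q^{n-1}u(1-v)$. This proves \eqref{rec1}. Conjugating it and interchanging $m$
and $n$ gives \eqref{rec2}.
\end{proof}

\begin{thm}\label{thmmain}
Let $\mu$ be a positive measure on $\CC$ for which all polynomials in $z$ and
$\bar z$ are integrable, and let $C>0$. The orthogonality relation
\begin{equation}\label{orth}
\int P_{m,n}\overline{P_{s,t}}\,d\mu
=C\,\frac{K_{m,n}}{\lambda_{m+n}}\,\delta_{m,s}\delta_{n,t}
\end{equation}
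holds for all $m,n,s,t$ if and only if, for all $m$ and $s$,
\begin{equation}\label{mom}
\int z^m\bar z^{\,s}\,d\mu=C\,\frac{(q;q)_m}{\Lambda_{m+1}}\,\delta_{m,s}.
\end{equation}
\end{thm}

Since $P_{m,0}=\Lambda_mz^m$ and $K_{m,0}=(q;q)_m\Lambda_m$, condition
\eqref{mom} is exactly the case $n=t=0$ of \eqref{orth}. So we must show that
this case implies all the others.

\begin{proof}[Proof of Theorem \ref{thmmain}]
The polynomial $P_{m,n}$ is $\Lambda_{m+n}z^m\bar z^{\,n}$ plus terms of lower
degree, so the $P_{m,n}$ form a basis of $\CC[z,\bar z]$. Define an inner
product on this space by letting $\ip{P_{m,n}}{P_{s,t}}$ be the right-hand side
of \eqref{orth}. By \eqref{rec1},
\[
\lambda_{m+n}\lambda_{s+t}\,\ip{zP_{m,n}}{P_{s,t}}
=C\bigl(K_{s,t}\,\delta_{m+1,s}\delta_{n,t}
+K_{m,n}\,\delta_{m,s}\delta_{n,t+1}\bigr).
\]
By \eqref{rec2}, $\lambda_{m+n}\lambda_{s+t}\ip{P_{m,n}}{\bar zP_{s,t}}$ is the
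sum of the same two terms. Hence $\ip{zf}{g}=\ip{f}{\bar zg}$ for all
polynomials $f$ and $g$, and by Hermitian symmetry
$\ip{\bar zf}{g}=\ip{f}{zg}$. Moving every $\bar z$ to the other side, we find
\[
\ip{z^m\bar z^{\,n}}{z^s\bar z^{\,t}}=\ip{z^{m+t}}{z^{n+s}}
=\int z^{m+t}\bar z^{\,n+s}\,d\mu
=\int z^m\bar z^{\,n}\;\overline{z^s\bar z^{\,t}}\,d\mu.
\]
The middle equality is the hypothesis \eqref{mom}, which says that the inner
product and the integral agree on powers of $z$. Therefore
$\ip fg=\int f\bar g\,d\mu$ for all polynomials $f$ and $g$, and \eqref{orth}
follows.
\end{proof}

\section{The $2D$ $q$-Ultraspherical Polynomials and the First $q$-Analogue}

For $b<1/q$ the $q$-disk, or $2D$ $q$-ultraspherical, polynomials of \cite{IZ}
are
\begin{equation}\label{defp}
p_{m,n}(z,\bar z;b|q)=\sum_{k=0}^{m\wedge n}\gauss mk\gauss nk
(-1)^kq^{\binom k2}(q;q)_k(bq;q)_{m+n-k}\,z^{m-k}\bar z^{\,n-k}.
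\end{equation}
The first $q$-Hermite family is $H_{m,n}(z,\bar z|q)=p_{m,n}(z,\bar z;0|q)$.
The measure is
\begin{equation}
\mu_b=\sum_{k=0}^\infty\frac{(bq;q)_k\,q^k}{(q;q)_k}\,\sigma_{q^{k/2}}.
\end{equation}

\begin{thm}[{\cite[Theorems 3 and 13]{IZ}}]\label{thmp}
For $b<1/q$ we have
\begin{multline}\label{orthp}
\int p_{m,n}(z,\bar z;b|q)\,\overline{p_{s,t}(z,\bar z;b|q)}\,d\mu_b\\
=\frac{(bq;q)_\infty}{(q;q)_\infty}\,
\frac{q^{mn}(q;q)_m(q;q)_n(bq;q)_m(bq;q)_n}{1-bq^{m+n+1}}\,
\delta_{m,s}\delta_{n,t}.
\end{multline}
In particular,
\begin{equation}
\int H_{m,n}(z,\bar z|q)\,\overline{H_{s,t}(z,\bar z|q)}\,d\mu_0
=\frac{q^{mn}(q;q)_m(q;q)_n}{(q;q)_\infty}\,\delta_{m,s}\delta_{n,t}.
\end{equation}
\end{thm}

\begin{proof}
Take $\lambda_j=1-bq^{j+1}$, which is positive for $j\ge0$. Then
$\Lambda_n=(bq;q)_n$ and $P_{m,n}=p_{m,n}$. By \eqref{circle} and \eqref{qbt},
\[
\int z^m\bar z^{\,s}\,d\mu_b
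=\frac{(bq^{m+2};q)_\infty}{(q^{m+1};q)_\infty}\,\delta_{m,s}
=\frac{(bq;q)_\infty}{(q;q)_\infty}\,\frac{(q;q)_m}{\Lambda_{m+1}}\,
\delta_{m,s}.
\]
Now apply Theorem \ref{thmmain} with $C=(bq;q)_\infty/(q;q)_\infty$.
\end{proof}

\section{The Second $q$-Analogue}

The second $q$-Hermite family of \cite{IZ} is
\begin{equation}
h_{m,n}(z,\bar z|q)=\sum_{k=0}^{m\wedge n}\gauss mk\gauss nk
(-1)^kq^{(m-k)(n-k)}(q;q)_k\,z^{m-k}\bar z^{\,n-k}.
\end{equation}
It has infinitely many orthogonality measures. Put $w(u)=1/(-u;q)_\infty$ and,
for $c>0$,
\begin{equation}
\nu_c=\sum_{k=-\infty}^\infty cq^k\,w(cq^k)\,\sigma_{\sqrt{cq^k}}.
\end{equation}

\begin{thm}[{\cite[Theorem 9 and the discussion following it]{IZ}}]\label{thmh}
The relation
\begin{equation}\label{orthh}
\int h_{m,n}(z,\bar z|q)\,\overline{h_{s,t}(z,\bar z|q)}\,d\mu
=C\,\frac{(q;q)_m(q;q)_n}{q^{(m-n)^2/2+(m+n)/2}}\,\delta_{m,s}\delta_{n,t}
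\end{equation}
holds with $C=\pi\log q^{-1}$ for $d\mu=dx\,dy/(-z\bar z;q)_\infty$, where
$z=x+iy$. It holds with $C=1$ for each of the measures $\mu=\nu_c$.
\end{thm}

\begin{proof}
Take $\lambda_j=q^j$, so that $\Lambda_n=q^{\binom n2}$. Since
\[
\binom k2+\binom{m+n-k}2=\binom m2+\binom n2+(m-k)(n-k),
\]
we have $P_{m,n}=q^{\binom m2+\binom n2}h_{m,n}$, and \eqref{orth} becomes
\eqref{orthh}. It remains to check \eqref{mom}. The measures are rotation
invariant, so we only need the case $s=m$, which is a standard calculation.

The function $w$ satisfies $uw(u)=w(qu)-w(u)$ and $w(0)=1$, and it decays
faster than every power of $u$ as $u\to+\infty$. Hence
\[
M_m:=\int|z|^{2m}\,d\nu_c
=\sum_{k=-\infty}^\infty(cq^k)^m\bigl[w(cq^{k+1})-w(cq^k)\bigr].
\]
For $m=0$ the sum telescopes to $1$. For $m\ge1$, shifting $k$ in the first
term gives $M_m=(q^{-m}-1)M_{m-1}$. Thus $M_m=(q;q)_m/\Lambda_{m+1}$ for every
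$c$, which is \eqref{mom} with $C=1$. Finally, cutting $(0,\infty)$ at the
points $q^k$ gives
\[
\int_{\mathbb R^2}|z|^{2m}w(|z|^2)\,dx\,dy=\pi\int_0^\infty u^mw(u)\,du
=\pi\int_q^1M_m\,\frac{dc}c=\pi M_m\log q^{-1},
\]
which is \eqref{mom} with $C=\pi\log q^{-1}$.
\end{proof}

\begin{rem}
By Theorem \ref{thmmain}, the measures satisfying \eqref{orthh} are exactly
those with $\int z^m\bar z^{\,s}d\mu=CM_m\delta_{m,s}$. They include every
rotation invariant measure for which the $q$-Laguerre polynomials
$L_n^{(0)}(|z|^2;q)$ are orthogonal, which is how further measures are produced
in \cite{IZ}. Indeed, these polynomials are constant multiples of the
$h_{n,n}$, and the conditions $\int h_{n,n}\,d\mu=0$, $n\ge1$, determine the
moments $\int|z|^{2m}d\mu$ from the total mass.
\end{rem}

\section{An Application}

The result in one variable on which the original proof of Theorem \ref{thmp}
rests can now be deduced from it. The little $q$-Jacobi polynomials are
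\begin{equation}
p_n(x;a,b|q)=\sum_{j=0}^n
\frac{(q^{-n};q)_j(abq^{n+1};q)_j}{(q;q)_j(aq;q)_j}\,(qx)^j,
\end{equation}
and the case $b=0$ gives the Wall polynomials.

\begin{cor}[Andrews and Askey \cite{AA}]
For $|a|<1/q$ and $b<1/q$ we have
\begin{multline}\label{lqj}
\sum_{k=0}^\infty\frac{(bq;q)_k(aq)^k}{(q;q)_k}\,
p_n(q^k;a,b|q)\,p_t(q^k;a,b|q)\\
=\frac{(abq^{n+1};q)_\infty}{1-abq^{2n+1}}\,
\frac{(aq)^n(q;q)_n(bq;q)_n}{(aq;q)_\infty(aq;q)_n}\,\delta_{n,t},
\end{multline}
where $1-abq^{2n+1}$ is cancelled against the same factor in the numerator.
\end{cor}

\begin{proof}
For $d=0,1,\dots$, reversing the order of summation in \eqref{defp} gives
\[
p_{n+d,n}(z,\bar z;b|q)=(-1)^nq^{\binom n2}(bq;q)_{n+d}(q^{d+1};q)_n\,
z^d\,p_n(|z|^2;q^d,b|q).
\]
So \eqref{orthp} with $m=n+d$ and $s=t+d$ is \eqref{lqj} at $a=q^d$. Both sides
of \eqref{lqj} are analytic in $|a|<1/q$, and the points $q^d$ accumulate at
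$0$. The identity theorem, used as in Ismail's argument \cite{Ism}, completes
the proof.
\end{proof}

\end{document}
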